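\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Geometry of Yang--Baxter maps in higher dimensions:\\
pencils of bilinear forms and quadrirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cX}{{\cal X}}
\newcommand{\cO}{{\cal O}}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\Complex}{\mathbb C}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
The relation between the Yang--Baxter equation and quadrirationality is studied
in arbitrary dimension. We prove that a birational Yang--Baxter map, or a
birational 3D consistent map, on any irreducible complex variety is
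quadrirational unless one of two Jacobians vanishes identically. In the opposite
direction, we classify the quadrirational maps on $\CP^n\times\CP^n$ and on
products of two quadrics which are projective in each variable and have moving
singularities of rank one. All of them come from pencils of bilinear forms, and
all belong to 3D consistent families.
\end{abstract}

\paragraph{Keywords:} Yang--Baxter map, 3D consistency, quadrirational map,
pencil of quadrics, Lax representation

\section{Introduction}\label{s:intro}

Let $\cX$ be an irreducible complex algebraic variety. A {\em birational
Yang--Baxter map} is a birational map $R$ of $\cX\times\cX$ such that
\begin{equation}\label{YBE}
 R_{23}\circ R_{13}\circ R_{12}=R_{12}\circ R_{13}\circ R_{23},
\end{equation}
where $R_{ij}$ denotes $R$ applied to the factors $i,j$ of $\cX^3$. This
includes families $R(\alpha,\beta)$ depending rationally on parameters from an
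irreducible variety: the parameter can be added to $\cX$ as a coordinate which
the map does not change. The study of (\ref{YBE}) on sets was proposed by
Drinfeld \cite{D}, and its birational version was developed by Etingof \cite{E}
and Veselov \cite{V03}. We write
\begin{equation}\label{fg}
 R(x,y)=(u,v)=(f_y(x),g_x(y)).
\end{equation}

Place $x,u$ on two opposite edges of a square and $y,v$ on the other two. The
vertices then carry the pairs $(x,y)$, $(u,y)$, $(u,v)$, $(x,v)$. A birational
map is {\em quadrirational} if each of these pairs determines the remaining
variables rationally, that is, if $f_y$ and $g_x$ are birational for generic
$y$ and $x$. The maps between $(x,v)$ and $(u,y)$ are its {\em companions}.

There is a second way to put maps on a cube. Starting with $x,y,z$ on the edges
at one vertex, compute
\[
 (x_2,y_1)=F_{12}(x,y),\quad (x_3,z_1)=F_{13}(x,z),\quad (y_3,z_2)=F_{23}(y,z),
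\]
and apply the same maps on the opposite faces. This gives two values for each of
$x_{23},y_{13},z_{12}$, and the maps are {\em 3D consistent} if these values
agree. A single map $F$ is 3D consistent if this holds with $F_{ij}=F$.
Quadrirational maps satisfy (\ref{YBE}) exactly when their companions are 3D
consistent.

Quadrirational maps were introduced under this name by Adler, Bobenko and Suris
\cite{ABS}. They showed that the maps of the main subclass [2:2] on
$\CP^1\times\CP^1$ come from pencils of conics and are therefore 3D consistent
in suitable coordinates. The choice of these coordinates was studied further in
\cite{V06,PSTV}. The paper \cite{ABS} left two questions, which to our knowledge
have remained open. First, the birational Yang--Baxter maps and 3D consistent
maps known to its authors were all quadrirational, and no reason for this was
known. Second, it asked whether the passage from quadrirationality to
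consistency extends to higher dimensions, in particular to $\CP^n\times\CP^n$.

For the first question some assumption is needed, since the permutation
$(x,y)\mapsto(y,x)$ solves (\ref{YBE}). A quadrirational map must satisfy
\begin{equation}\label{Jac}
 \det\frac{\partial u}{\partial x}\not\equiv0,\qquad
 \det\frac{\partial v}{\partial y}\not\equiv0,
\end{equation}
which says that $f_y$ and $g_x$ are dominant. It turns out that nothing else is
required.

\begin{theorem}\label{Th1}
Let a birational map of $\cX\times\cX$ satisfy (\ref{Jac}). If it solves the
Yang--Baxter equation, or is 3D consistent, then it is quadrirational.
\end{theorem}

For abstract sets there are results in the same spirit: Rump's theorem on finite
unitary solutions \cite{R}, and the bijectivity of non-degenerate solutions
\cite{JP}. They rely on evaluating the map on the diagonal $x=y$. This is not
available here, because birational solutions typically have poles there, and in
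fact the birational analog of Rump's theorem is false (Sect.~\ref{s:3d}). Our
proof rests on a rigidity property of families of maps of finite degree.

For the second question a class of maps has to be chosen. Indeed, for any two
Cremona transformations $A,B$ of $\Complex^n$ the equations $y=u-x$,
$v=A(u)-B(x)$ define a quadrirational map. In Sect.~\ref{s:biproj} we introduce
{\em bi-projective} maps, which generalize the bi-M\"obius maps of \cite{ABS}.
We say that such a map belongs to the {\em subclass} [2:2] if its singular
hypersurfaces move, and that it is {\em simple} if the projective
transformations involved degenerate to rank one. On conics the last condition
holds automatically.

\begin{theorem}\label{Th2}
Let $F$ be a simple bi-projective map of the subclass {\rm[2:2]} on
$\cX\times\cX$. After projective changes of the four variables it has the
following form, in homogeneous coordinates.

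If $\cX$ is a smooth quadric of dimension $n\ge3$, then
\begin{equation}\label{FQ}\tag{$F_Q$}
 u=x-\frac{2\,Q_1(x,y)}{Q_1(y,y)}\,y,\qquad
 v=y-\frac{2\,Q_2(y,x)}{Q_2(x,x)}\,x,
\end{equation}
where $Q_1,Q_2$ are non-proportional nondegenerate symmetric bilinear forms, the
points $x,u$ lie on the quadric $Q_1$, and $y,v$ lie on the quadric $Q_2$.

If $\cX=\CP^n$, $n\ge2$, then
\begin{equation}\label{FP}\tag{$F_P$}
 u=x-\frac{2\,B_a(x,y)}{(a+b)\,S(y,y)}\,y,\qquad
 v=y-\frac{2\,B_b(y,x)}{(a+b)\,S(x,x)}\,x,
\end{equation}
where $B_t=tS+\omega$, the bilinear form $S\ne0$ is symmetric, $\omega$ is
skew-symmetric, and $a\ne\pm b$.
\end{theorem}

No parameters and no third direction are assumed in Theorem \ref{Th2}. The
pencil of forms supplies both.

\begin{theorem}\label{Th3}
The maps (\ref{FQ}) attached to three smooth members of a pencil of quadrics are
3D consistent. So are the maps (\ref{FP}) attached to three members $B_{a_i}$ of
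the pencil $tS+\omega$, where $a_i\ne\pm a_j$ for $i\ne j$. In both cases the
companion maps satisfy (\ref{YBE}).
\end{theorem}

The part of Theorem \ref{Th3} about quadrics is essentially contained in
\cite[Sect.~9]{ABS}. For $\omega=0$ the companion of (\ref{FP}) is the symmetric
reduction of the Yang--Baxter map for matrix solitons \cite{GV}. We have not
seen the maps with $\omega\ne0$ in the literature.

Sect.~\ref{s:geo} describes the two families and proves Theorem \ref{Th3}.
Theorem \ref{Th2} is proved in Sects.~\ref{s:biproj}--\ref{s:class}, by
extending the analysis of singularities of \cite{ABS} from points to
hypersurfaces. Theorem \ref{Th1} is proved in Sects.~\ref{s:rigid},
\ref{s:3d}, which can be read independently. It answers the first question
completely. The second one is answered only for the class in Theorem \ref{Th2},
and the remaining cases are listed in Sect.~\ref{s:n}.

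\section{Pencils of bilinear forms and quadrirational maps}\label{s:geo}

We use the same letter for a point of a projective space and for a vector
representing it, and write $\simeq$ for proportionality.

\paragraph{Pencils of quadrics.}
The points $u,v$ in (\ref{FQ}) are the second intersection points of the line
$\overline{xy}$ with $Q_1$ and $Q_2$. This line is determined by one point on
each quadric. Hence the map is quadrirational, and the same formula gives its
inverse and its companions.

Take generic points $x,y,z$ on three members of a pencil. All points computed
from them lie in the plane $\overline{xyz}$, which cuts the quadrics in three
smooth conics of a pencil. By \cite[Theorem 5]{ABS}, the second intersection
maps of three such conics are 3D consistent. This proves Theorem \ref{Th3} for
quadrics.

\paragraph{Symmetric and skew-symmetric forms.}
Introduce the linear operators
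\[
 G(y,b;t):\ z\mapsto z-\frac{2\,B_t(z,y)}{(t+b)\,S(y,y)}\,y .
\]
They satisfy $G(y,b;t)^{-1}=G(y,-b;t)$, and (\ref{FP}) reads $u=G(y,b;a)x$,
$v=G(x,a;b)y$.

\begin{proposition}\label{Lax}
For the map (\ref{FP}) we have
\begin{gather}
 G(v,b;t)\,G(x,a;t)=G(u,a;t)\,G(y,b;t),\label{laxeq}\\
 u\simeq G(v,b;-a)\,x,\qquad v\simeq G(u,a;-b)\,y.\label{hat}
\end{gather}
In particular, this map is quadrirational.
\end{proposition}
\begin{proof}
By continuity we may assume that $S$ is nondegenerate on the plane $\Pi$ spanned
by the vectors $x,y$. Then so is $B_t$ for generic $t$, and the subspace
$\{z:B_t(z,\Pi)=0\}$ is complementary to $\Pi$. All four operators in
(\ref{laxeq}) are the identity on this subspace and preserve $\Pi$. So it is
enough to work in $\Pi$.

Choose coordinates in which
$2B_t(x,y)=(t+\kappa)x_0y_1+(t-\kappa)x_1y_0$, and replace points by their
slopes. Then
\[
 G(y,b;t)=\frac1{t+b}
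 \begin{pmatrix} b-\kappa&-(t-\kappa)/y\\ -(t+\kappa)y&b+\kappa\end{pmatrix},
\]
and (\ref{FP}) becomes
\[
 u=yP,\qquad v=xP,\qquad
 P=\frac{(b+\kappa)x-(a+\kappa)y}{(b-\kappa)y-(a-\kappa)x}.
\]
The diagonal entries of (\ref{laxeq}) amount to $v/x=u/y$. Given this, each
off-diagonal entry amounts to
\[
 (a-\kappa)v+(b+\kappa)x=(b-\kappa)u+(a+\kappa)y,
\]
which is the formula for $P$. The same two relations give
\[
 G(u,a;-b)\,y=\frac{(b-\kappa)u+(a+\kappa)y}{a-\kappa+(b+\kappa)y/u}
 =\frac{(a-\kappa)v+(b+\kappa)x}{a-\kappa+(b+\kappa)x/v}=v .
\]
The other half of (\ref{hat}) follows by the symmetry
$(x,u,a)\leftrightarrow(y,v,b)$. All the operators in (\ref{FP}) and (\ref{hat})
are invertible, since $a\ne\pm b$.
\end{proof}

Let now $x,y,z$ carry the parameters $a_1,a_2,a_3$. The two values of $x_{23}$
are
\[
 G(z_2,a_3;a_1)\,G(y,a_2;a_1)\,x\quad\text{and}\quad
 G(y_3,a_2;a_1)\,G(z,a_3;a_1)\,x .
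\]
They agree by (\ref{laxeq}), applied to the face $(y,z)$ with $t=a_1$. By
symmetry the same holds for $y_{13}$ and $z_{12}$, and Theorem \ref{Th3} is
proved. Eq.~(\ref{laxeq}) is a Lax representation of the kind described in
\cite{SV}.

\section{Quadrirational and bi-projective maps}\label{s:biproj}

In Sects.~\ref{s:biproj}--\ref{s:class}, $\cX$ is either $\CP^n$ with $n\ge2$ or
a smooth quadric of dimension $n\ge3$. Every hypersurface in $\cX$ is cut out by
one form. The variables $x,y,u,v$ range over four copies $X,Y,U,V$ of $\cX$,
each in its own projective space $\mathbb P(E_x),\dots,\mathbb P(E_v)$.

\begin{definition}
A quadrirational map is {\em bi-projective} if
\begin{equation}\label{ML}
 u\simeq M(y)x\simeq\widehat M(v)x,\qquad v\simeq L(x)y\simeq\widehat L(u)y,
\end{equation}
where $M,\widehat M,L,\widehat L$ are rational families of projective
isomorphisms.
\end{definition}

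We write each family as a matrix of forms of one degree without a common
divisor. The inverse family, written in the same way, is marked by a prime. Thus
\[
 M'M=r_yI,\qquad \widehat M'\widehat M=r_vI,\qquad
 L'L=r_xI,\qquad \widehat L'\widehat L=r_uI,
\]
where $r_y$ is a form on $Y$, and so on. The matrix $M(y)$ is invertible exactly
where $r_y\ne0$. We call the components of $\{r_y=0\}$ the {\em singular
hypersurfaces} of $Y$. For quadrics, with equations $q_x,\dots,q_v$, the matrix
$M'$ can be taken to be the adjoint of $M$, and then
\begin{equation}\label{orth}
 q_u(M(y)x)=r_y(y)\,q_x(x),\qquad x\in E_x.
\end{equation}

The symmetries of the square permute the eight matrices. The next two
definitions are invariant under them, so each statement proved below may be used
in all its symmetric versions.

\begin{definition}
A bi-projective map belongs to the {\em subclass} {\rm[2:2]} if none of the
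families is constant and the singular hypersurfaces move. This means that for
each singular hypersurface $C\subset Y$ the image $L(x)C$ depends on $x$ and the
image $\widehat L(u)C$ depends on $u$, and similarly for $X,U,V$.
\end{definition}

\begin{definition}
A bi-projective map is {\em simple} if $r_y=d_y^2$ for a form $d_y$, the
matrices $M,M'$ have rank one on the scheme $D_y=\{d_y=0\}$, and similarly for
$X,U,V$. Rank one means that the matrix vanishes at no point of $D_y$ and its
$2\times2$ minors are divisible by $d_y$.
\end{definition}

The scheme $D_y$ may be singular, reducible or non-reduced. On a conic, $M$ is
the symmetric square of a $2\times2$ matrix with determinant $d_y$, so every map
is simple. In that case the five maps of \cite{ABS} satisfy both definitions.

\paragraph{Examples.}
Every map (\ref{FQ}) satisfies both definitions, and so does (\ref{FP}) when
$B_a$ and $B_b$ are nondegenerate. Indeed, in both cases the matrices acting on
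$y$ have the form $y\mapsto y+\lambda(x,y)x$. Clearing denominators shows that
they are simple, with $D=Q_1\cap Q_2$ or $D=\{S=0\}$. Each of them fixes
pointwise a hyperplane which moves with $x$. So if a component $C$ of $D$ had a
fixed image, this image would be $C$ itself. But for $y\in C$ and generic $x$
the image of $y$ lies outside $D$. For (\ref{FQ}) this holds because the line
$\overline{xy}$ meets $Q_1$ only at $x$ and $y$. For (\ref{FP}) it follows from
\[
 S(v,v)=-\frac{4\,B_t(y,x)\,B_\alpha(x,y)}{(t+\alpha)^2S(x,x)}
 \qquad\text{for } v=G(x,\alpha;t)y,\quad S(y,y)=0.
\]

\section{Singularities}\label{s:sing}

In this section $F$ is any bi-projective map of the subclass [2:2]. It need not
be simple.

\begin{lemma}[matching of singularities]\label{match}
Let $C\subset Y$ be a singular hypersurface. There is a singular hypersurface
$C'\subset U$ such that $F$ maps $X\times C$ birationally onto $C'\times V$ and
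is a local isomorphism at its generic point. Moreover,
\[
 \ord_Cr_y=\ord_{C'}r_u .
\]
\end{lemma}
\begin{proof}
The map $X\times Y\to X\times V$ is an isomorphism over $\{r_x\ne0\}$, so it
takes $X\times C$ to a hypersurface. This hypersurface dominates $V$, because
$C$ moves. The map $X\times V\to U\times V$ is an isomorphism over
$\{r_v\ne0\}$. Hence $F$ is a local isomorphism at the generic point of
$X\times C$, and the image is a hypersurface $\Delta\subset U\times V$.

The map $X\times Y\to U\times Y$ is regular at the generic point of $X\times C$
and contracts this hypersurface. Indeed, for $y\in C$ the matrix $M(y)$ is
degenerate, and for quadrics its image is isotropic by (\ref{orth}). Therefore
the map $U\times V\to U\times Y$ contracts $\Delta$. Since it is an isomorphism
over $\{r_u\ne0\}$, we get $\Delta=C'\times V$ with $C'$ singular.

Let $\cO$ be the common local ring of $X\times C$ and $C'\times V$, and let $J$
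be the Jacobian matrix, over $\cO$, of the map to $U\times Y$. Its elementary
divisors do not depend on the choice of local coordinates. In the coordinates
$(x,y)$ it is equivalent to the direct sum of $\partial u/\partial x$ and a unit
matrix.

Let $\cX=\CP^n$. Over the local ring of $C$, with uniformizer $\tau$, the matrix
$M$ is equivalent to ${\rm diag}(1,\tau^{e_1},\dots,\tau^{e_n})$, and
$\max e_i=\ord_Cr_y$. In the corresponding affine coordinates
$u_i=\tau^{e_i}x_i$. So $\ord_Cr_y$ is the largest exponent among the elementary
divisors of $J$.

Let $\cX$ be a quadric. By (\ref{orth}), $\partial u/\partial x$ multiplies the
conformal metric by $r_y$ times a unit of $\cO$. So
$n\ord_Cr_y=2\ord\det J$.

In both cases the same computation in the coordinates $(u,v)$, with
$\widehat L'$ in place of $M$, gives the same value for $\ord_{C'}r_u$.
\end{proof}

The next statement explains the name of the subclass.

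\begin{proposition}\label{two}
All eight matrices are quadratic, and the forms $r_x,\dots,r_v$ are quartic. Up
to a nonzero constant factor,
\begin{equation}\label{star}
 \widehat M\bigl(L(x)y\bigr)\,x=r_x(x)\,M(y)\,x .
\end{equation}
\end{proposition}
\begin{proof}
Let $p,p',\widehat p,q,q'$ be the degrees of $M,M',\widehat M,L,L'$. The vectors
$\widehat M(L(x)y)x$ and $M(y)x$ both represent $u$, and the second one vanishes
on no hypersurface of $X\times Y$. Hence
\[
 \widehat M\bigl(L(x)y\bigr)\,x=\phi(x,y)\,M(y)\,x,
\]
with a form $\phi$ of bidegree $(q\widehat p,\widehat p-p)$. So
$\widehat p\ge p$, and by symmetry $\widehat p=p$. Thus $\phi$ depends on $x$
only. By symmetry, each of the four matrices with a hat has the same degree as
the corresponding matrix without a hat.

If $r_x(x)\ne0$, then $L(x)y$ runs over all of $V$, so $\phi(x)\ne0$. Let
$C\subset X$ be a singular hypersurface. By Lemma \ref{match}, $C\times Y$
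corresponds to $U\times C'$ for a singular $C'\subset V$. Put $u=M(y)x$ and
$v=L(x)y$. These vectors do not vanish at the generic point of $C\times Y$.
Applying $\widehat M'(v)$ to the identity above, we get
\[
 r_v(v)\,x=\phi(x)\,\widehat M'(v)\,u .
\]
The vector $\widehat M'(v)u$ does not vanish at the generic point of
$U\times C'$. Hence $\ord_C\phi=\ord_{C'}r_v=\ord_Cr_x$, which proves
(\ref{star}).

Comparing degrees gives $pq=q+q'$. The reflection $x\leftrightarrow u$ gives
$p'q=q+q'$. So $p=p'$, and by symmetry $q=q'$. Then $pq=2q$, so $p=2$, and by
symmetry $q=2$.
\end{proof}

\section{Classification of simple maps}\label{s:class}

Let now $F$ be simple, of the subclass [2:2]. By Proposition \ref{two}, $d_y$ is
quadratic. So $D_y$ is a connected complete intersection of positive dimension,
without embedded components, and
\begin{equation}\label{H0}
 H^0(D_y,\cO)=\Complex,\qquad H^0(D_y,\cO(1))=E_y^* .
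\end{equation}
Since $M$ has rank one on $D_y$, the rule $y\mapsto\im M(y)$ defines a morphism
$\ell:D_y\to\mathbb P(E_u)$.

\begin{lemma}\label{linear}
The morphism $\ell$ is an isomorphism $D_y\to D_u$, with inverse
$u\mapsto\im\widehat L'(u)$. It is induced by a linear isomorphism
$E_y\to E_u$.
\end{lemma}
\begin{proof}
Denote the second morphism by $\widehat\ell$. By Lemma \ref{match}, the map $F$
identifies the schemes $X\times D_y$ and $D_u\times V$ at their generic points,
multiplicities included. There we have $u\simeq M(y)x\simeq\ell(y)$ and
$y\simeq\widehat L'(u)v\simeq\widehat\ell(u)$. So $\ell$ maps $D_y$ to $D_u$,
and $\widehat\ell\circ\ell={\rm id}$, at the generic points of $D_y$. As there
are no embedded components, both statements hold everywhere. By symmetry
$\ell\circ\widehat\ell={\rm id}$.

The dualizing sheaves of $D_y$ and $D_u$ are $\cO(-k)$, where $k=n-1$ for
$\CP^n$ and $k=n-2$ for a quadric. Hence the $k$-th power of the line bundle
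$\ell^*\cO(1)\otimes\cO(-1)$ is trivial. For $\CP^2$ we have $k=1$. In the other
cases $n\ge3$, and $D_y$ is an ample divisor in a smooth simply connected
variety. By the Lefschetz theorem \cite[\S7]{M} it is simply connected, so it
has no nontrivial line bundles of finite order. Thus $\ell^*\cO(1)=\cO(1)$, and
$\ell$ is linear by (\ref{H0}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Apply Lemma \ref{linear} to $M$, $M'$ and $L$, and use the three linear maps to
identify $E_x,E_y,E_u,E_v$ with one space $E$. The four schemes become one
scheme $D\subset\mathbb P(E)$. For $y\in D$ the matrices $M(y)$ and $M'(y)$ have
image $y$. For $x\in D$ the matrix $L(x)$ has image $x$. So has $L'(x)$, since by
the lemma $\im L'$ is inverse to $\im M'$.

{\em Collinearity.} Write $d=d_y$. On $D$ the matrix $M$ is the product of $y$
and a nowhere vanishing covector of degree one. By (\ref{H0}),
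\[
 M(y)z=d(y)Nz+B(z,y)\,y,\qquad M'(y)z=d(y)N'z+B'(z,y)\,y,
\]
with constant matrices $N,N'$ and bilinear forms $B,B'$. The identity $M'M=d^2I$
reads
\[
 d^2N'Nz+d\bigl(B(z,y)N'y+B'(Nz,y)\,y\bigr)+B(z,y)B'(y,y)\,y=d^2z .
\]
Restriction to $D$ gives $B'(y,y)=\gamma d(y)$ on $Y$, with a constant $\gamma$.
Divide by $d$ and restrict to $D$ again:
\[
 B(z,y)\,(N'+\gamma)y+B'(Nz,y)\,y=0 .
\]
Since $B(\cdot,y)$ vanishes nowhere on $D$, we get $N'y=\lambda y$ with a
regular function $\lambda$ on $D$. By (\ref{H0}), $N'$ is scalar. In the same
way $MM'=d^2I$ shows that $N$ is scalar and that $B(y,y)$ is a constant multiple
of $d(y)$. Also $N\ne0$, as $M$ is generically invertible. Treating $L$
similarly and rescaling, we obtain
\begin{equation}\label{coll}
 M(y)x=d_y(y)\,x+B(x,y)\,y,\qquad L(x)y=d_x(x)\,y+C(y,x)\,x,
\end{equation}
with a bilinear form $C$. Thus $u$ and $v$ lie on the line $\overline{xy}$.

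{\em The case of quadrics.} By (\ref{orth}) and (\ref{coll}), there is a
constant $c\neq 0$ such that $q_u-cq_x$ vanishes on the hyperplane
$B(\cdot,y)=0$ for generic $y\in Y$. This hyperplane depends on $y$. Otherwise
$B(\cdot,y)$ would be a fixed covector times a linear form in $y$, and would
vanish somewhere on $D$. Hence $q_u=cq_x$, that is, $U=X$. Similarly $V=Y$.

Generically $u$ differs from $x$ and $y$. If $X=Y$, a generic secant would meet
$X$ in three points, which is impossible. So $X\ne Y$, and $u,v$ are the second
intersection points of $\overline{xy}$ with $X$ and $Y$. This is (\ref{FQ}).

{\em The case of $\CP^n$.} Here we may take $d_x(z)=d_y(z)=S(z,z)$ with $S$
symmetric. We have $B(y,y)=cS(y,y)$ and $C(x,x)=c'S(x,x)$, where $c\ne-1$
because $M(y)y\ne0$. Up to a constant factor,
\[
 M'(y)u=S(y,y)\,u-\beta y,\qquad \beta=\frac{B(u,y)}{1+c}.
\]
Substituting this vector for $x$ in (\ref{coll}) gives
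\begin{align*}
 L(x)y={}&S(y,y)^2\bigl[S(u,u)\,y+(C(y,u)-c'\beta)\,u\bigr]\\
 &+S(y,y)\,\beta\,\bigl[(1+c')\beta-2S(u,y)-C(y,u)\bigr]\,y .
\end{align*}
By the version of (\ref{star}) at the vertex $(u,y)$, this expression is
divisible by $r_y=S(y,y)^2$. The covector $\beta$ vanishes nowhere on $D$, so
the last bracket vanishes for $y\in D$. It is linear in $y$, so it vanishes
identically:
\[
 C(y,u)=\frac{1+c'}{1+c}\,B(u,y)-2S(u,y).
\]
Setting $u=y$ gives $1+c'=-(1+c)$. Hence $C(y,x)=-B(x,y)-2S(x,y)$. Write
$B=-2(aS+\omega)$ with $\omega$ skew-symmetric, and put $b=1-a$. Then
$C=-2(bS+\omega)$, and $c\ne-1$ means $a\ne b$. So (\ref{coll}) is (\ref{FP}).
\end{proof}

\section{Families of maps of finite degree}\label{s:rigid}

From now on $\cX$ is an arbitrary irreducible variety. A {\em family} $\phi_t$
means a rational map $(t,x)\mapsto\phi_t(x)$ from $T\times\cX$ to $\cX$, with
$T$ irreducible. Generic points are those of a dense Zariski open set.

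\begin{lemma}[rigidity of fibres]\label{rigid}
Let $\phi_t$ be a family of dominant maps. Suppose there is a number $N$ such
that, for generic $(t,t')$, some dominant map $\psi:\cX\to\cX$ of degree at most
$N$ can be written both as $\chi\circ\phi_t$ and as $\chi'\circ\phi_{t'}$. Then
\[
 \phi_t=h_t\circ\pi,
\]
where $\pi$ is a fixed dominant map and $h_t$ is a family of birational maps.
\end{lemma}
\begin{proof}
Fix a generic $(t_0,x_1)$, put $\pi=\phi_{t_0}$, and let $x_1,\dots,x_m$ be the
fibre of $\pi$ through $x_1$. By the implicit function theorem, for $t$ near
$t_0$ there are biholomorphic maps $s^i_t$ from a neighbourhood of $x_1$ to a
neighbourhood of $x_i$, holomorphic in $t$, with $\phi_t\circ s_t^i=\phi_t$.

Take a generic pair $(t,t')$ close to $(t_0,t_0)$, and put
$k=(s^i_{t'})^{-1}\circ s^i_t$. Then $\psi\circ k=\psi$. So for $x$ in a dense
subset of a small ball around $x_1$, the $N+1$ points $x,k(x),\dots,k^N(x)$ lie
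in a fibre of $\psi$ with at most $N$ points. Two of them must coincide.

On the other hand, in local coordinates $\|dk-I\|\le\varepsilon$, where
$\varepsilon$ is as small as we wish. The increments
$\delta_j=k^{j+1}(x)-k^j(x)$ satisfy
$|\delta_{j+1}-\delta_j|\le\varepsilon|\delta_j|$. For small $\varepsilon$ this
gives $|\delta_j-\delta_0|\le|\delta_0|/2$ for all $j<N$. A sum of consecutive
increments can then vanish only if $\delta_0=0$. Hence $k$ is the identity.

It follows that $s_t^i$ does not depend on $t$. So the rational map
$(t,x)\mapsto\phi_t(x)$ is constant on the generic fibres of
${\rm id}\times\pi$, and $\phi_t=h_t\circ\pi$ for a family $h_t$. Since
$\deg\phi_t=\deg\pi$, the maps $h_t$ are birational.
\end{proof}

\begin{lemma}\label{closed}
Let the map (\ref{fg}) be birational and satisfy (\ref{Jac}). Suppose that
$g_t=\phi\circ k_t$, where $\phi$ is fixed and $k_t$ is a family of birational
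maps. Then $g_t$ is birational. The same holds for $f_t$.
\end{lemma}
\begin{proof}
Put $w=k_x(y)$, so that $v=\phi(w)$. The field $\Complex(w)$ is an extension of
$\Complex(v)$ of degree $\deg\phi$, contained in
$\Complex(x,y)=\Complex(u,v)$. But $\Complex(v)$ is algebraically closed in
$\Complex(u,v)$, because $\cX$ is irreducible. So $\deg\phi=1$.
\end{proof}

\section{3D consistency implies quadrirationality}\label{s:3d}

We prove Theorem \ref{Th1}, using the notation (\ref{fg}) in both cases. By
(\ref{Jac}) and birationality, if $(x,y)$ is generic in $\cX^2$, then so are
$(u,y)$, $(x,v)$ and $(u,v)$.

\begin{proof}[Proof for 3D consistent maps]
The equality of the two values of $z_{12}$ reads
\[
 g_u\circ g_y=g_v\circ g_x .
\]
Lemma \ref{rigid} applies with $(t,t')=(x,y)$ and gives $g_t=h_t\circ\pi$. Hence
\[
 g_v=g_u\circ k,\qquad k=h_y\circ h_x^{-1}.
\]
The birational map $k$ depends rationally on $(x,y)$, and therefore on $(u,v)$.
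Fixing a generic value $u_0$, we get $g_v=g_{u_0}\circ k_v$. By Lemma
\ref{closed}, $g_t$ is birational. The equation for $x_{23}$ gives the same for
$f_t$.
\end{proof}

\begin{proof}[Proof for Yang--Baxter maps]
Put $(u,v)=R(x,y)$ and $(p,q)=R(y,z)$. The three components of (\ref{YBE}) are
\begin{align}
 f_z\circ f_y&=f_p\circ f_q,\label{Y1}\\
 f_{g_u(z)}(v)&=g_{f_q(x)}(p),\label{Y2}\\
 g_v\circ g_u&=g_x\circ g_y.\label{Y3}
\end{align}
By (\ref{Y3}), Lemma \ref{rigid} applies with $(t,t')=(u,y)$. So
$g_t=h_t\circ\pi$, and
\begin{equation}\label{k}
 g_v=g_x\circ k,\qquad k=h_y\circ h_u^{-1}.
\end{equation}
We will show that $k$ is a rational function of $(x,v)$. Then fixing a generic
value of $x$ in (\ref{k}) and applying Lemma \ref{closed} shows that $g_t$ is
birational. The same conclusion for $f_t$ follows by conjugating $R$ with the
permutation, which preserves (\ref{YBE}).

Let $\cal C$ be the finite set of those irreducible components of
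$\{(z,z'):\pi(z)=\pi(z')\}$ which dominate both factors. Take $c\in\cal C$, a
generic point $(z,z')\in c$ and a generic $y$. Then
\[
 R(y,z)=(p,q),\qquad R(y,z')=(p',q),
\]
with the same $q=h_y(\pi(z))$.

{\em Step 1: $R$ induces a map $\theta:{\cal C}\to{\cal C}$.} Replacing $z$ by
$z'$ changes neither $q$ nor the left-hand side of (\ref{Y2}). Hence
$g_w(p)=g_w(p')$, where $w=f_q(x)$ is generic and independent of $(y,z,z')$. It
follows that $\pi(p)=\pi(p')$. So the pair
\[
 (p,p')=(f_z(y),f_{z'}(y))
\]
lies in a component $\theta(c)\in\cal C$. Since $f_z$ is dominant, this pair
runs over a dense subset of $\theta(c)$ when $y$ varies and $(z,z')$ is fixed.
Thus $((z,z'),(p,p'))$ is generic in $c\times\theta(c)$.

{\em Step 2: $\theta$ is the identity.} By (\ref{Y1}),
\[
 \bigl(f_z(u),f_{z'}(u)\bigr)=\bigl(f_p(w),f_{p'}(w)\bigr).
\]
The left-hand side is generic in $\theta(c)$, and the right-hand side is generic
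in $\theta(\theta(c))$. So $\theta^2=\theta$.

Further, $(q;p,p')$ determines $(y;z,z')$ by means of $R^{-1}$. Hence the map
$\cX\times c\to\cX\times\theta(c)$ is birational, and different components $c$
have different images. An injective idempotent is the identity.

{\em Step 3: $k$ is constant on the fibres.} Take a generic $(y,y')\in c$ and a
generic $x$. Put $R(x,y')=(u',v)$ and $k'=h_{y'}\circ h_{u'}^{-1}$. By
(\ref{k}), $g_x\circ k=g_x\circ k'$. So the birational map
$\iota=k'\circ k^{-1}$ satisfies $\pi\circ\iota=\pi$. There are finitely many
such maps and $\cX\times c$ is irreducible, so $\iota$ does not depend on
$(x;y,y')$. The definition of $\iota$ can be rewritten as
\[
 h_y^{-1}\circ\iota^{-1}\circ h_{y'}=h_u^{-1}\circ h_{u'} .
\]
By Steps 1 and 2, $((y,y'),(u,u'))$ is generic in $c\times c$. The left-hand
side depends only on the first factor and the right-hand side only on the
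second. Hence both are constant on $c$, and
\[
 h_y^{-1}\circ\iota^{-1}\circ h_{y'}=h_y^{-1}\circ h_{y'}
\]
for generic $(y,y')\in c$. So $\iota$ is the identity and $k'=k$.

This holds for every $c\in\cal C$. Therefore $k$ is a rational function of
$(x,\pi(y))$, that is, of $(x,v)$.
\end{proof}

\begin{corollary}
Let a dominant rational map (\ref{fg}) solve (\ref{YBE}) and satisfy
(\ref{Jac}). It is birational if and only if $f_y$ and $g_x$ are birational.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{Th1}. Conversely, if $f_y$ and $g_x$ are
birational, the companion $(x,v)\mapsto(u,y)$ is birational and 3D consistent.
It satisfies (\ref{Jac}), since $(u,v)$ and $(x,y)$ are generic. By Theorem
\ref{Th1} it is quadrirational, so $R$ is birational.
\end{proof}

\paragraph{Example.}
Both conditions (\ref{Jac}) are needed. On $\cX=\Complex^2$ consider
\[
 R\bigl((x,\alpha),(y,\beta)\bigr)
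 =\bigl((y,\alpha),\,(x-(\alpha-\beta)y,\beta)\bigr).
\]
With parameters $\alpha,\beta,\gamma$, both sides of (\ref{YBE}) send $(x,y,z)$
to
\[
 \bigl(z,\ y-(\alpha-\gamma)z,\ x-(\alpha-\gamma)y
 +(\alpha-\gamma)(\beta-\gamma)z\bigr).
\]
This map is birational and unitary ($R_{21}\circ R_{12}={\rm id}$). Its
component $g$ is birational, but $f$ is not dominant. For unitary solutions on a
finite set, bijectivity of one component implies that of the other \cite{R}. The
companion $u=v=(x-y)/(\alpha-\beta)$ of this map is a non-invertible consistent
map of the kind studied in \cite{KN}.

\section{Concluding remarks}\label{s:n}

Theorem \ref{Th1} shows that, within the open condition (\ref{Jac}), nothing is
lost in any dimension by restricting the classification of birational
Yang--Baxter maps or 3D consistent maps to quadrirational ones.

Theorem \ref{Th2} does not cover all bi-projective maps. If the matrices
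degenerate to a higher rank, or in a less uniform way than for simple maps, then
Proposition \ref{two} still shows that they are quadratic. We do not know
whether all such maps belong to 3D consistent families. We have also not treated
maps with a singular hypersurface that does not move, which are the analogs of
the subclasses [1:1] and [1:2] of \cite{ABS}. Finally, the two-dimensional
quadric is excluded, since its hypersurfaces need not be cut out by one form.

\begin{thebibliography}{99}

\bibitem{ABS} V.E.~Adler, A.I.~Bobenko, Yu.B.~Suris. Geometry of Yang--Baxter
maps: pencils of conics and quadrirational mappings. {\em Comm. Anal. Geom.}
{\bf 12} (2004) 967--1007; arXiv:math/0307009.

\bibitem{D} V.G.~Drinfeld. On some unsolved problems in quantum group theory.
{\em Lecture Notes in Math.} {\bf 1510} (1992) 1--8.

\bibitem{E} P.~Etingof. Geometric crystals and set-theoretical solutions to the
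quantum Yang--Baxter equation. arXiv:math/0112278.

\bibitem{GV} V.M.~Goncharenko, A.P.~Veselov. Yang--Baxter maps and matrix
solitons. arXiv:math-ph/0303032.

\bibitem{JP} P.~Jedli\v cka, A.~Pilitowska. Diagonals of solutions of the
Yang--Baxter equation. Preprint, 2024.

\bibitem{KN} P.~Kassotakis, M.~Nieszporski. Idempotent compatible maps and
discrete integrable systems on the triangular lattice. arXiv:2504.12212.

\bibitem{M} J.~Milnor. {\em Morse theory}. Princeton Univ. Press, 1963.

\bibitem{PSTV} V.G.~Papageorgiou, Yu.B.~Suris, A.G.~Tongas, A.P.~Veselov. On
quadrirational Yang--Baxter maps. {\em SIGMA} {\bf 6} (2010) 033.

\bibitem{R} W.~Rump. A decomposition theorem for square-free unitary solutions
of the quantum Yang--Baxter equation. {\em Adv. Math.} {\bf 193} (2005) 40--55.

\bibitem{SV} Yu.B.~Suris, A.P.~Veselov. Lax matrices for Yang--Baxter maps.
{\em J. Nonlinear Math. Phys.} {\bf 10}, suppl.~2 (2003) 223--230.

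\bibitem{V03} A.P.~Veselov. Yang--Baxter maps and integrable dynamics.
{\em Phys. Lett. A} {\bf 314} (2003) 214--221.

\bibitem{V06} A.P.~Veselov. Yang--Baxter maps: dynamical point of view.
arXiv:math/0612814.

\end{thebibliography}
\end{document}
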